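\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\rel}{\mathbb{Z}}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pay}{\mathtt{Pay}}
\newcommand{\Zero}{\mathtt{Zero}}
\newcommand{\Loop}[1]{\mathbf{loop}\,\{#1\}}
\newcommand{\inc}{\mathrel{{+}{=}}}
\newcommand{\dec}{\mathrel{{-}{=}}}

\title{Qualitative Parity Problems for 1-VASS-MDPs are TOWER-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
A 1-VASS-MDP is a Markov decision process with finitely many nonnegative
counters that only the controller can update. Abdulla, Ciobanu, Mayr, Sangnier
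and Sproston proved that limit-sure reachability is decidable for this model,
and left limit-sure repeated reachability open. We show that the latter problem
is decidable but not elementary: it is TOWER-complete. More generally, the
almost-sure, limit-sure and positive-probability problems for parity objectives
are all TOWER-complete. Limit-sure reachability, on the other hand, is
2EXPTIME-complete.
\end{abstract}

\section{Introduction}

A controller that manages several resources in a random environment can be
modelled by a Markov decision process (MDP) played on a vector addition system
with states (VASS). If the environment can update the counters, then even
almost-sure reachability is undecidable~\cite{ACMSS}. If only the controller
can, one obtains the \emph{1-VASS-MDPs} of Abdulla et al.~\cite{ACMSS}, which
correspond to finite MDPs with a multi-dimensional energy condition. These
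systems have infinitely many configurations and need not have optimal
strategies. Winning with probability $1$ (almost-surely) is therefore stronger
than winning with probability arbitrarily close to $1$ (limit-surely).

Abdulla et al.\ showed that almost-sure reachability and almost-sure repeated
reachability (B\"uchi) are decidable for 1-VASS-MDPs. Their proofs go through
energy parity games~\cite{AMSS}, which are now known to be
2EXPTIME-complete~\cite{CJLS,CS}. They also decided limit-sure reachability, by
an iterated Karp--Miller construction for which no complexity bound was given.
They left open the limit-sure B\"uchi problem, pointing to the irregular
behavior of multi-dimensional random walks~\cite{BKKN} as an obstacle.

Later progress concerns a single counter. In dimension one, Mayr, Schewe,
Totzke and Wojtczak~\cite{MSTW17} placed the almost-sure and limit-sure parity
problems in $\mathrm{NP}\cap\mathrm{coNP}$, and noted that the
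multi-dimensional case remained open. Their work has been extended to
stochastic games~\cite{MSTW21}, to the approximation of values~\cite{DM23}, and
to one counter combined with several mean-payoff conditions~\cite{DM24}. For
several counters, to our knowledge, neither the limit-sure B\"uchi problem nor
the almost-sure co-B\"uchi problem was known to be decidable.

\smallskip
{\bf\noindent Our contribution.}
We prove the following for 1-VASS-MDPs of arbitrary dimension $d$.
\begin{enumerate}
\item The almost-sure, limit-sure and positive-probability problems for parity
objectives are decidable, in time bounded by a tower of exponentials of height
$O(d)$ (Theorems~\ref{thm:as} and~\ref{thm:ls}).
\item These problems are TOWER-complete, and a height linear in $d$ is
necessary. This holds already for limit-sure B\"uchi and for almost-sure
co-B\"uchi objectives (Theorem~\ref{thm:hard}).
\item Limit-sure reachability is 2EXPTIME-complete, and is solvable in
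pseudo-polynomial time for each fixed $d$ (Theorem~\ref{thm:reach}).
\end{enumerate}

The upper bounds need no fine analysis of random walks. Almost every winning
play settles in a finite end component, over its bounded counters, in which all
the other counters can be given a positive drift. We show that such a component
can be replaced by one of elementary size, and combine this with an induction
in the style of Rackoff~\cite{Rackoff,BJK}. Our almost-sure strategies
alternate between a phase of positive drift and a recovery phase, an idea taken
from~\cite{MSTW17}.

For the lower bound, we use the drift of one counter to enforce zero tests on
the others. A false test cannot be detected, but it can be made slightly
unprofitable in expectation. Over an infinite play this is enough.

\smallskip
{\bf\noindent Outline.}
Section~\ref{sec:models} presents the model and our two tools, invariants and
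end components. Section~\ref{sec:upper} gives the algorithms and
Section~\ref{sec:lower} the non-elementary lower bound.
Section~\ref{sec:concl} collects the results in Table~\ref{tab:summary}. The
appendix contains the proofs of all lemmas.

\section{Models and verification problems}\label{sec:models}

We write $[i..j]$ for an interval of integers, $e_i$ for the $i$-th unit
vector, $\one_I$ for $\sum_{i\in I}e_i$, and $\one$ for the all-ones vector.
Vectors are ordered componentwise, and $\up X$ and $\down X$ are the upward and
downward closures of $X$. The symbol $\omega$ exceeds every integer and
satisfies $\omega+n=\omega$. By Dickson's Lemma, every subset of
$(\nat\cup\set{\omega})^d$ has finitely many minimal elements, and there is no
infinite strictly decreasing chain of downward closed subsets.

Let $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. A quantity is
\emph{elementary} in $n$ if it is at most $\exp_k(n)$ for an absolute constant
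$k$. The class TOWER consists of the problems decidable in time
$\exp_{g(n)}(1)$ with $g$ elementary. Completeness for it refers to many-one
reductions running in elementary time~\cite{Schmitz}.

\subsection{1-VASS-MDPs}

\begin{definition}[\cite{ACMSS}]
A 1-VASS-MDP of dimension $d$ is a tuple $S=\tuple{Q,Q_1,Q_P,T,\tau}$. The
finite set $Q$ of control states is the disjoint union of the states $Q_1$ of
Player~1 and the random states $Q_P$. The finite set
$T\subseteq Q\times\rel^d\times Q$ contains the transitions, and $\tau$ gives
each of them a positive integer weight. The vector of a transition $t$ is its
\emph{effect} $\Delta(t)$. Transitions leaving $Q_P$ have effect $\zero$.
\end{definition}

Numbers are written in binary, $|S|$ is the size of $S$, and $W\ge1$ bounds the
absolute values of the entries of all effects. Inputs have $d\geq1$, but
auxiliary systems may have dimension $0$.

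The set of configurations is $C=Q\times\nat^d$. We also use extended
configurations, which form the set $C_\omega=Q\times(\nat\cup\set{\omega})^d$.
Only configurations with the same control state are comparable. For
$I\subseteq[1..d]$, the set $C_I$ contains those elements of $C_\omega$ that
have $\omega$ exactly in the positions $I$. We obtain $c^I$ from $c$ by setting
the counters in $I$ to $\omega$, and $c[N]$ by replacing each $\omega$ by $N$.

A transition $t=\tuple{q,z,q'}$ is \emph{enabled} at $c=\tuple{q,x}\in C_\omega$
if $x+z\ge\zero$. In that case $(c,t)$ is an \emph{edge} from $c$ to the
successor $t(c)=\tuple{q',x+z}$. A \emph{path} is a sequence of consecutive
edges, and it is \emph{inside} $X$ if all its configurations are in $X$. Adding
a vector of $\nat^d$ to all configurations of a path gives another path, called
a \emph{translate}. A set is \emph{P-closed} if it contains all successors of
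its random configurations.

A \emph{play} is a maximal path in $C$. At a state of $Q_1$, a \emph{strategy}
selects an enabled transition, depending on the history. At a random state, an
outgoing transition is drawn with probability proportional to its weight.

\subsection{Verification problems for 1-VASS-MDPs}

Each control state carries a priority in $\nat$. A play is \emph{winning} if it
is infinite and the largest priority that it sees infinitely often is even.
B\"uchi objectives use the priorities $\set{1,2}$ and co-B\"uchi objectives use
$\set{0,1}$. Reachability of $q_F$ is the B\"uchi objective in which only $q_F$
has priority $2$, after the transitions leaving $q_F$ have been replaced by a
loop with effect $\zero$.

The \emph{value} $\val(c)$ of $c\in C$ is the supremum, over all strategies, of
the probability of winning from $c$. Let $A\subseteq C$ be the set of
configurations from which some strategy wins with probability $1$. Given $S$
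and $c_0\in C$, we study three questions.
\begin{enumerate}
\item The \emph{almost-sure problem}: is $c_0\in A$?
\item The \emph{limit-sure problem}: is $\val(c_0)=1$?
\item The \emph{positive problem}: is $\val(c_0)>0$?
\end{enumerate}
Strategies are deterministic. We nevertheless use randomization when we
construct them. This affects neither $\val$ nor $A$, because a randomized
strategy is a mixture of deterministic ones.

A strategy can be copied from a larger configuration, so $\val$ is monotone and
$A$ is upward closed. Every finite path that respects a strategy has positive
probability. Hence $A$ is P-closed, and an almost-surely winning strategy never
leaves $A$.

\subsection{Energy games and invariants}

An \emph{energy B\"uchi game} is played by two players on a finite graph
without dead ends. Each vertex belongs to one of the players, each edge carries
a vector of $\rel^d$, and some edges are accepting. Given a credit
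$x\in\nat^d$, Player~1 wins a play if it uses accepting edges infinitely often
and $x$ plus the sum of every prefix is nonnegative. We use three known facts.

\begin{theorem}\label{thm:games}
Consider energy B\"uchi games of dimension $d$.
\begin{enumerate}
\item[(a)] {\rm\cite{CRR}} If Player~1 wins from a vertex with some credit,
then she wins with credit $B\one$, where $B$ is exponential in the size of the
game.
\item[(b)] {\rm\cite{CJLS}} The winner for a given credit can be determined in
time $(nM)^{2^{O(d\log(d+1))}}$. Here $n$ is the number of vertices and edges,
and $M\geq1$ bounds the absolute values in the edge vectors and in the credit.
\item[(c)] {\rm\cite{CS}} Determining the winner for a given credit is
2EXPTIME-hard, even if all edges are accepting.
\end{enumerate}
\end{theorem}

We apply these facts in the following form. Take a VASS $\tuple{Q,T}$, a set of
\emph{marked} transitions, and a relation $H\subseteq Q\times Q$. A set
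$X\subseteq Q\times\nat^d$ is an \emph{invariant} if every $\tuple{q,x}\in X$
satisfies two conditions: $\tuple{q',x}\in X$ for all $(q,q')\in H$, and some
path inside $X$ starts at $\tuple{q,x}$ and ends with a marked transition.

\begin{lemma}\label{lem:inv}
There is a largest invariant $X^*$, and it is upward closed. If $X^*$ contains
a configuration with control state $q$, then it contains $\tuple{q,B\one}$,
where $B$ is exponential in the size of the VASS. Membership in $X^*$ is
decidable within the time bound of Theorem~\ref{thm:games}(b), with
$n=|Q|+|T|+|H|+1$.
\end{lemma}

\subsection{End components}

We adapt end components~\cite{deAlfaro}, and the flows used for multiple
mean-payoff objectives~\cite{BBCFK}, to extended configurations.

\begin{definition}
An \emph{end component} in $C_I$ is a finite, nonempty, strongly connected set
$Z$ of edges between elements of $C_I$ that contains all edges leaving its
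random configurations.

A \emph{circulation} on $Z$ is a map $f:Z\to\mathbb{R}_{\ge0}$ with two
properties. It is \emph{conservative}: inflow equals outflow at every
configuration. It is \emph{proportional}: at every random configuration $c$,
the ratio $f(c,t)/\tau(t)$ does not depend on $t$. The effect of $f$ is
$\sum_{(c,t)\in Z}f(c,t)\Delta(t)$.

We call $Z$ \emph{good} if its largest priority is even and it has a
circulation whose effect is strictly positive on every counter in $I$.
\end{definition}

We write $T(Z)$ for the set of transitions used in $Z$, and $\|Z\|$ for the
largest finite counter value in $Z$ (or $0$ if there is none). The next two
lemmas show that good end components describe how plays are won.

\begin{lemma}\label{lem:drift}
In a good end component $Z$, Player~1 has a strategy $\sigma_Z$ that uses only
edges of $Z$ and has the following property. From every configuration of $Z$,
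almost surely the parity condition holds and the partial sums of the effects
are bounded from below.
\end{lemma}

\begin{lemma}\label{lem:limit}
Under any strategy, almost every winning play $(c_0,t_0)(c_1,t_1)\cdots$
satisfies the following. If $I$ is the set of counters that are unbounded along
the play, then the edges that occur infinitely often in
$(c_0^I,t_0)(c_1^I,t_1)\cdots$ form a good end component in $C_I$.
\end{lemma}

A good end component may need a wide range of counter values, because the drift
lost near its border must be made up in its interior. We bound this range by
filling a box with translates of one short cycle and repairing the resulting
flow along the border. The gain grows with the volume of the box, and the cost
of the repair only with its surface.

\begin{lemma}\label{lem:small}
There is a bound $b$, elementary in $|S|$, such that for every end component
$Z$ in $C_I$ there is an end component $Z'$ in $C_I$ with $T(Z')=T(Z)$ and
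$\|Z'\|\le b$. If $Z$ is good, then $Z'$ can be chosen good.
\end{lemma}

\section{Verification of 1-VASS-MDPs}\label{sec:upper}

We solve the almost-sure problem first, and then use it as a subroutine for the
limit-sure and positive problems.

\subsection{Almost-sure parity in 1-VASS-MDPs}

A \emph{loss of counter $i$} is a transition $\tuple{q,-e_i,q}$ with
$q\in Q_1$. We call $S$ \emph{lossy} if it contains all of these transitions.
Adding them does not change $A$. Indeed, Player~1 can skip the new transitions
and keep larger counters, and no play can take infinitely many of them in a
row.

\begin{definition}
A \emph{witness} consists of an end component $Y$ in $C$ and a good end
component $Z$ in some $C_I$, such that $T(Y)$ contains $T(Z)$ and a loss of
each counter in $I$. The control states of $Z$ are then called
\emph{witnessed}.
\end{definition}

Player~1 tries to win in $Z$, and $Y$ supports her in two ways. By skipping the
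losses in $Y$ she can raise the counters in $I$ as far as she likes. Since
$T(Z)\subseteq T(Y)$, she can also undo an unlucky attempt step by step.

\begin{lemma}\label{lem:wsound}
If $(Y,Z)$ is a witness with $\|Y\|,\|Z\|\le b$ and $q$ is a control state of
$Z$, then $\tuple{q,2b\one}\in A$.
\end{lemma}

\begin{lemma}\label{lem:wcomplete}
If $S$ is lossy, then from every $c\in A$ there is a path inside $A$ to a
configuration whose control state is witnessed.
\end{lemma}

By Lemma~\ref{lem:small}, witnesses can be found by a bounded search. This
solves the problem when the initial counter values may be chosen freely.

\begin{lemma}\label{lem:free}
In elementary time one can compute the set $Q_A$ of control states that occur
in $A$, and an elementary number $B\geq 1$ such that $\tuple{q,B\one}\in A$ for
all $q\in Q_A$.
\end{lemma}

We then fix the initial values of the counters one at a time. Each step applies
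Lemma~\ref{lem:free} to a system that keeps small counter values in its control
state.

\begin{lemma}\label{lem:rackoff}
The minimal elements of $A$ can be computed in time $\exp_{O(d)}(|S|)$.
\end{lemma}

Since $A$ is upward closed, we obtain our first result.

\begin{theorem}\label{thm:as}
The almost-sure parity problem for 1-VASS-MDPs is decidable in time
$\exp_{O(d)}(n)$, where $n$ is the size of the input.
\end{theorem}

\subsection{Limit-sure and positive parity in 1-VASS-MDPs}

We extend the value to $C_\omega$ by $\val(c)=\sup_N\val(c[N])$. A
\emph{target set} is a finite set $F\subseteq C_\omega$ whose elements have
value $1$, such that $\up F$ contains every configuration of every good end
component.

To find a target set, we let Player~1 borrow finitely often. For
$I\subseteq[1..d]$, the system $S^I$ extends $S$ as follows. For each
$q\in Q_1$ it has a new Player~1 state $q^\circ$, whose priority is odd and
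larger than all priorities of $S$, and transitions $\tuple{q,\zero,q^\circ}$
and $\tuple{q^\circ,\one_I,q}$. We call this detour a \emph{refill}. Applying
Lemma~\ref{lem:rackoff} to the systems $S^I$ gives the next lemma.

\begin{lemma}\label{lem:target}
A target set can be computed in time $\exp_{O(d)}(|S|)$.
\end{lemma}

The following definition says that Player~1 can always either reach $\up F$ or
set aside one unit of a counter. Treating a spare unit as progress goes back to
the one-dimensional case~\cite{MSTW17}.

\begin{definition}
A set $X\subseteq C_\omega$ is \emph{$F$-consistent} if every $c\in X$
satisfies:
\begin{description}
\item[(C1)] $c^{\set{i}}\in X$ for every counter $i$;
\item[(C2)] a path inside $X$, possibly empty, leads from $c$ to some $c'$ such
that either $c'\in\up F$, or $c'-e_i\in X$ for a counter $i$ that is finite
in $c'$.
\end{description}
\end{definition}

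\begin{lemma}\label{lem:char}
Let $F$ be a target set. Then $\set{c\in C_\omega\mid\val(c)>0}$ is the largest
$F$-consistent set, and $\set{c\in C_\omega\mid\val(c)=1}$ is the largest
P-closed $F$-consistent set.
\end{lemma}

Consistent sets correspond to invariants of a VASS whose control state records
which counters are $\omega$. So Lemma~\ref{lem:inv} applies.

\begin{lemma}\label{lem:decide}
Given $c_0\in C$ and a target set $F$, the limit-sure and positive problems are
decidable in time $((|S|+|F|)M)^{2^{O(d\log(d+1))}}$, where $M$ bounds $W$ and
the finite entries of $c_0$ and $F$.
\end{lemma}

Lemmas~\ref{lem:target} and~\ref{lem:decide} together answer the question left
open in~\cite{ACMSS}.

\begin{theorem}\label{thm:ls}
The limit-sure and positive parity problems for 1-VASS-MDPs are decidable in
time $\exp_{O(d)}(n)$, where $n$ is the size of the input. In particular,
limit-sure repeated reachability is decidable.
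\end{theorem}

\subsection{Limit-sure reachability in 1-VASS-MDPs}

The only non-elementary step above is the computation of $F$. For a
reachability objective it is not needed. Every good end component contains the
absorbing state $q_F$, and hence no other control state, so
$\set{\tuple{q_F,\zero}}$ is a target set. Lemma~\ref{lem:decide} now gives a
doubly exponential algorithm, and this is optimal.

\begin{lemma}\label{lem:reachhard}
Limit-sure reachability for 1-VASS-MDPs is 2EXPTIME-hard.
\end{lemma}

\begin{theorem}\label{thm:reach}
Limit-sure reachability for 1-VASS-MDPs is 2EXPTIME-complete. In each fixed
dimension it is decidable in pseudo-polynomial time.
\end{theorem}

\section{A non-elementary lower bound for 1-VASS-MDPs}\label{sec:lower}

Given $m,n\ge1$, define
\[
N_1=m,\quad N_{k+1}=2^{N_k},\qquad
\eps_0=m,\quad \eps_1=1,\quad \eps_{k+1}=2^{-N_k}\eps_k\qquad(k\geq1).
\]
Thus $N_k\eps_k=\eps_{k-1}$ for all $k\ge1$.

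We reduce from Minsky machines with four counters and with increments,
decrements and zero tests. One counter is a \emph{clock}: it is never
decremented, and it is incremented on every cycle of the control graph. The
machine \emph{accepts} if it has a run from its initial state, with all
counters zero, to its final state, in which no counter exceeds $N_n$. Three
counters can simulate $t$ steps of a Turing machine in $2^{O(t)}$
steps~\cite{FMR}. Therefore acceptance is TOWER-hard when $m$ and $n$ are part
of the input, and it is $k$-EXPTIME-hard for fixed $n=k+2$.

We describe 1-VASS-MDPs by programs. The instruction $x\to y$ decrements $x$
and increments $y$ in one transition. In $\Loop{\cdots}$, Player~1 decides
before each iteration whether to continue. Every loop body begins with a
decrement, and can be entered only if that decrement is enabled. Playing
\emph{greedily} means continuing whenever possible. The only random states are
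tosses of a fair coin. Procedure calls are inlined, and Boolean variables are
kept in the control state. One counter $z$ is special: until the last step of
the reduction we let it range over $\rel$.

\subsection{Small expected payments}

For $0\le k\le n$ and $s\in\set{+1,-1}$ we define a procedure $\Pay_k^s$ that
adds $s\eps_k$ to $z$ in expectation. The procedure $\Pay_0^s$ is $z\inc sm$,
and $\Pay_1^s$ is $z\inc s$. For $1\le k<n$, the procedure $\Pay_{k+1}^s$ uses
two counters $a_k,b_k$ and a local flag:
\[
\begin{array}{ll}
1:\ & \Loop{b_k\to a_k};\quad \mathit{flag}:=\mathrm{true};\\
2:\ & \Loop{a_k\to b_k;\ \text{toss a coin, and on tails set }
      \mathit{flag}:=\mathrm{false};\ \Pay_k^{+1}};\\
3:\ & \Pay_{k-1}^{-1};\\
4:\ & \mathbf{if}\ \mathit{flag}\ \mathbf{then}\ \Pay_k^{s}.
\end{array}
\]
If line~2 is iterated $N_k$ times, then lines~2 and~3 cancel in expectation,
and line~4 contributes $2^{-N_k}s\eps_k$. Player~1 can raise the probability of
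the flag by stopping early, but this costs her at least as much as it gains.
The idea of enforcing honesty through expected rewards is also behind the
rational proofs of~\cite{AM}.

\begin{lemma}\label{lem:pay}
Suppose that $a_j+b_j\le N_j$ for all $1\leq j<n$. Then $\Pay_k^s$ terminates
within a bounded number of steps. It modifies only $z$ and the counters
$a_j,b_j$ with $j<k$, and it preserves the sums $a_j+b_j$. Under every strategy
the expected change of $z$ is at most $s\eps_k$. If $a_j+b_j=N_j$ for all $j$,
then greedy play achieves exactly $s\eps_k$.
\end{lemma}

\subsection{Simulating Minsky machines}

As in Lipton's construction~\cite{Lipton}, each counter $u$ of the machine gets
a complement $\bar u$. It also gets an auxiliary counter $\hat u$. An increment
of $u$ is simulated by $\bar u\to u$, a decrement by $u\to\bar u$, and a zero
test by
\[
\Zero(u):\qquad \Loop{\bar u\to\hat u;\ \Pay_n^{+1}};\quad \Pay_{n-1}^{-1};
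\quad\Loop{\hat u\to\bar u}.
\]
This procedure never blocks. However, if $u+\bar u+\hat u\le N_n$, then calling
it with $u>0$ costs at least $\eps_n$ in expectation.

The program starts with all counters zero. It first runs a standard weak
computation of iterated exponentials (cf.~\cite{MM}), using counters $g_k,h_k$:
\[
\begin{array}{l}
g_1\inc m;\\
\text{for }k=1,\dots,n-1:\\
\quad g_{k+1}\inc1;\\
\quad\Loop{g_k\to a_k;\ \Loop{g_{k+1}\to h_{k+1}};\
      \Loop{h_{k+1}\dec1;\ g_{k+1}\inc2}};\\
\Loop{g_n\dec1;\ \bar u\inc1\text{ for every machine counter }u}.
\end{array}
\]
After that it repeats the following \emph{round} forever.
\begin{enumerate}
\item For each machine counter $u$, execute $\Loop{u\to\bar u}$ and then
$\Zero(u)$.
\item Simulate the machine from its initial state until it reaches its final
state, with Player~1 choosing the transitions.
\item Toss a coin, and on heads call $\Pay_n^{+1}$. Then visit the state $q_F$.
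\end{enumerate}
A play of this program is \emph{solvent} if it is infinite and $z$ is bounded
from below along it.

\begin{lemma}\label{lem:sim}
Every infinite play visits $q_F$ infinitely often. If the machine accepts, then
under some strategy almost all plays are solvent. Otherwise, the solvent plays
have probability $0$ under every strategy.
\end{lemma}

We now turn $z$ into an ordinary nonnegative counter, in two ways.

For B\"uchi objectives, we put a self-loop that increments $z$ in front of the
program, and ask for infinitely many visits to $q_F$. Suppose that Player~1
leaves this loop with $z=\kappa$. Her winning plays then correspond to the
infinite plays of the program in which $z$ never falls below $-\kappa$. As
$\kappa$ grows, these sets increase to the set of solvent plays. So the value
is $1$ if the machine accepts, and $0$ otherwise.

For co-B\"uchi objectives, we give priority $0$ to all states of the program
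and add refills of $z$ with priority $1$, as in the systems $S^I$. Deleting the
refills from a winning play leaves a solvent play. Conversely, a solvent play
needs only finitely many refills if Player~1 refills only when her next
transition is disabled. So she wins almost surely if the machine accepts, and
the value is $0$ otherwise.

Both systems have dimension $O(n)$. Their size is $2^{O(n)}$ times a polynomial
in $\log m$ and the size of the machine. The reduction is thus elementary, and
it is polynomial for fixed $n$. With Theorems~\ref{thm:as} and~\ref{thm:ls} we
obtain our main result.

\begin{theorem}\label{thm:hard}
The following problems for 1-VASS-MDPs are TOWER-complete: the limit-sure and
positive problems for B\"uchi objectives, and the almost-sure, limit-sure and
positive problems for co-B\"uchi and for parity objectives. For every
$k\geq1$, each of them is $k$-EXPTIME-hard in a fixed dimension $O(k)$.
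\end{theorem}

\section{Conclusion and Future Work}\label{sec:concl}

Table~\ref{tab:summary} lists the complexity of the three problems for each
kind of objective. In dimension one, the almost-sure and limit-sure parity
problems have the same upper bound as the almost-sure B\"uchi
problem~\cite{MSTW17}. In arbitrary dimension they are separated from it by a
non-elementary gap. Our hard instances have value $0$ or $1$, so even
approximating the value of a B\"uchi objective within $1/3$ is TOWER-hard.

We have not determined the exact complexity in small fixed dimensions such as
$d=2$. Nor do our results cover stochastic games with several counters, in
which an adversary is present in addition to the random environment.

\begin{table}[htb]
\centering\small
\begin{tabular}{l||c|c|c}
 & almost-sure & limit-sure & positive\\ \hline
reachability & 2EXPTIME \cite{ACMSS,CJLS,CS} &
 2EXPTIME (Thm.~\ref{thm:reach}) & EXPSPACE \cite{Lipton,Rackoff}\\ \hline
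B\"uchi & 2EXPTIME \cite{ACMSS,CJLS,CS} &
 TOWER (Thm.~\ref{thm:hard}) & TOWER (Thm.~\ref{thm:hard})\\ \hline
co-B\"uchi & TOWER (Thm.~\ref{thm:hard}) &
 TOWER (Thm.~\ref{thm:hard}) & TOWER (Thm.~\ref{thm:hard})\\ \hline
parity & TOWER (Thm.~\ref{thm:hard}) &
 TOWER (Thm.~\ref{thm:hard}) & TOWER (Thm.~\ref{thm:hard})
\end{tabular}
\smallskip
\caption{Qualitative problems for 1-VASS-MDPs. Each problem is complete for the
class shown. Entries with citations follow from earlier work.}
\label{tab:summary}
\end{table}

\newpage
\appendix

\section{Proofs of Section~\ref{sec:models}}

\subsection{Proof of Theorem~\ref{thm:games}(a)}

This bound underlies the memory bounds of~\cite{CRR}. We recall the standard
edge induction that proves it in the form we need.

\begin{proof}
Delete the vertices from which Player~1 loses with every credit. Player~2 has
no edge from a remaining vertex to a deleted one, and winning strategies avoid
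the deleted vertices. So Player~1 wins from every vertex of the remaining game
with some credit. Let $r$ be the number of edges leaving vertices of Player~2
minus the number of these vertices. We show that the credit $2^rB_0\one$
suffices from every vertex, where $B_0$ is exponential in the size of the
original game.

If $r=0$, then Player~2 has no choices. By Dickson's Lemma, a winning play
contains a cycle with an accepting edge and a nonnegative sum. Consider the
linear constraints on multiplicities of the edges of this cycle which say that
each edge is used at least once, that flow is conserved, and that the sum is
nonnegative. They have a rational solution of polynomial bit size, and scaling
gives an integer solution of exponential magnitude. Euler's theorem turns it
into a cycle of exponential length. Player~1 takes a simple path to this cycle
and repeats it, which requires only an exponential credit $B_0\one$.

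If $r>0$, split the edges leaving some vertex $v$ of Player~2 into two nonempty
sets. This gives two subgames, and Player~1 wins each from every vertex with
credit $2^{r-1}B_0\one$. Cut a play of the full game at its visits to $v$.
Assign the piece before the first visit to the first subgame, and each later
piece to the subgame containing its first edge. The pieces assigned to a
subgame form a path in it, along which Player~1 follows her strategy for that
subgame. The sum of the two credits suffices, and at least one of the two paths
is infinite and so has infinitely many accepting edges. \qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:inv}}

\begin{proof}
We use a variant of the gadget of~\cite{CJH,CD}. For each $q\in Q$, the game
has a vertex $q$ of Player~2 and a vertex $\hat q$ of Player~1. From $q$ there
is an accepting edge to each $q'$ with $(q,q')\in H$, and a non-accepting edge
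to $\hat q$. These edges carry $\zero$. Each transition $\tuple{q,z,q'}$ gives
an edge from $\hat q$ to $q'$ that carries $z$, and is accepting iff the
transition is marked. To avoid dead ends, $\hat q$ also has an edge to a losing
sink. Let $X^*$ be the set of all $\tuple{q,x}$ such that Player~1 wins from
$q$ with credit $x$.

The set $X^*$ is upward closed. It is closed under $H$, since Player~2 may take
these edges. If Player~2 never takes them, a winning strategy produces a path
inside $X^*$ that contains a marked transition. So $X^*$ is an invariant.

Conversely, let $X$ be any invariant. Player~1 always plays the first
transition of a shortest path inside $X$ that ends with a marked transition.
This keeps the play in $X$. Either Player~2 takes infinitely many edges of $H$,
or infinitely many marked transitions occur. Hence $X\subseteq X^*$. The bounds
follow from Theorem~\ref{thm:games}. \qed
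\end{proof}

\subsection{Proof of Lemma~\ref{lem:drift}}

If Player~1 chooses uniformly among her edges in an end component, the result
is a finite irreducible Markov chain, which we call the \emph{uniform walk}. It
almost surely uses every edge infinitely often, and its stationary edge
frequencies form a circulation that is positive on all edges.

\begin{proof}
Let $Z$ be good in $C_I$. Take a circulation with positive effect on $I$, and
add a small multiple of the circulation of the uniform walk. We obtain a
circulation $f$ that is positive on all edges and has positive effect on $I$.
Let $\sigma_Z$ choose edges with probability proportional to $f$. The induced
chain is irreducible, and its stationary edge frequencies are proportional to
$f$. Almost surely all edges recur, so the parity condition holds. By the
ergodic theorem, the partial sums almost surely tend to $+\infty$ on $I$.
Outside $I$ their absolute values are at most $\|Z\|$. \qed
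\end{proof}

\subsection{Proof of Lemma~\ref{lem:limit}}

The proof uses a duality between flows and supermartingales, of the kind used
in~\cite{BCKNV} to study termination times.

\begin{proof}
For an infinite play, let $I$ be its set of unbounded counters, and let $Z$ be
the set of edges that occur infinitely often in its projection to $C_I$. The
projection uses finitely many edges. So $Z$ is finite, nonempty and strongly
connected, and the projection eventually uses only edges of $Z$. There are
countably many pairs $(I,Z)$. It therefore suffices to fix a pair in which $Z$
is not a good end component, and to show that the winning plays with this pair
form a null set.

If $Z$ omits an edge leaving one of its random configurations, this holds
because the edge has the same positive probability at each of infinitely many
visits. If the largest priority of $Z$ is odd, no such play is winning.

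In the remaining case, $Z$ is an end component that has no circulation with
positive effect on $I$. In particular $I\neq\emptyset$. Describe a circulation
by one nonnegative variable for each edge of Player~1 and one for the outflow
of each random configuration. Motzkin's transposition theorem then gives a
vector $y\ge\zero$, nonzero and supported on $I$, and a real function $h$ on
the configurations of $Z$, with the following property. The quantity
\[
y\cdot\Delta(t)+h(t(c))-h(c)
\]
is at most $0$ for every edge $(c,t)\in Z$ of Player~1, and its expectation is
at most $0$ at every random configuration $c$ of $Z$.

Fix a finite history whose projection ends in a configuration of $Z$. Let
$c_j=\tuple{q_j,x_j}$ denote the configurations from then on. Consider the
process $y\cdot x_j+h(c_j^I)$, stopped as soon as the strategy is about to take
an edge whose projection is not in $Z$. It is a supermartingale, and it is
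bounded from below because $x_j\ge\zero$. So it almost surely converges. On
almost every continuation whose projection stays in $Z$, each counter $i$ with
$y(i)>0$ is therefore bounded. Such a counter belongs to $I$, so these plays do
not have the pair $(I,Z)$. Since there are countably many histories, the claim
follows. \qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:small}}

\begin{proof}
Let $U=T(Z)=\set{t_0,\dots,t_{r-1}}$, $K=[1..d]\setminus I$ and $k=|K|$. If
$k=0$ we take $Z'=Z$, so assume $k\ge1$. We write elements of $C_I$ as
$\tuple{q,x}$ with $x$ indexed by $K$.

\smallskip\noindent\emph{Step 1: a small end component.}
Build a VASS of dimension $2k$ with states $(q,j)$, where $q$ is a control
state of $Z$ and $j\in\rel/r\rel$. For each $j$ and each
$t=\tuple{q,z,q'}\in U$, it has a transition from $(q,j)$ with effect
$(z|_K,-z|_K)$. If $t=t_j$, this transition is marked and leads to $(q',j+1)$.
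Otherwise it leads to $(q',j)$. Let $H$ relate $(q,j)$ to $(q',j)$ whenever $q$
is random and has a transition to $q'$.

The configurations $\tuple{(q,j),(x,\|Z\|\one-x)}$, with $\tuple{q,x}$ in $Z$
and $j$ arbitrary, form an invariant. By Lemma~\ref{lem:inv}, the largest
invariant contains a configuration in which all counters equal $B$, where $B$
is exponential in $|S|$. Keep only those of its elements whose counters
$(x,\bar x)$ satisfy $x+\bar x=2B\one$. They form a nonempty invariant, since
transitions preserve $x+\bar x$.

Forgetting $j$ and $\bar x$ gives a nonempty P-closed set $X\subseteq C_I$
whose finite counters are at most $2B$. Any $r$ consecutive marked transitions
run through all of $U$. So from each element of $X$ there is a path inside $X$
that uses exactly the transitions $U$. Consider the graph of $U$-labelled edges
within $X$. Any bottom strongly connected component of it is an end component
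$Z_0$ with $T(Z_0)=U$ and $\|Z_0\|\le2B$. This proves the first claim.

\smallskip\noindent\emph{Step 2: a short cycle.}
Now let $Z$ be good. For the rest of the proof we let the counters in $K$ range
over $\rel$. This is harmless, because the final end component is finite and
can be translated to nonnegative values.

As in the proof of Lemma~\ref{lem:drift}, $Z$ has a circulation that is
positive on all edges and has positive effect on $I$. Its effect on $K$ is zero
because it is conservative. Sum it over the edges with the same transition and
scale it. This gives $f:U\to\mathbb{R}$ satisfying the following linear
constraints: $f\ge1$; $f$ is conservative and proportional at control states;
and $\sum_tf(t)\Delta(t)$ is $0$ on $K$ and at least $1$ on $I$.

These constraints have a rational solution of polynomial bit size. After
scaling, we may therefore assume that $f$ is integral and that
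$\ell=\sum_tf(t)$ is exponential in $|S|$. By Euler's theorem, some closed walk
in the control graph uses each $t\in U$ exactly $f(t)$ times. Started with
counters $\zero$, it is a cycle $\gamma$ of configurations whose counters lie
in $[-D..D]^K$, where $D=\ell W$.

\smallskip\noindent\emph{Step 3: filling a box.}
For $L>2D$, let $\Gamma(e)$ be the total number of occurrences of the edge $e$
in the cycles $\gamma+v$ with $v\in[0..L-1]^K$. Then $\Gamma$ is conservative,
and its effect is at least $L^k$ on each counter of $I$. Put
\[
\mathit{In}=[D..L-1-D]^K,\qquad \mathit{Out}=[-D..L-1+D]^K .
\]
For $e=(\tuple{q,x},t)$ with $t\in U$, the number $\Gamma(e)$ counts the
occurrences of $t$ in $\gamma$ whose source vector $u$ satisfies
$x-u\in[0..L-1]^K$. Hence $\Gamma(e)\le f(t)$, with equality if
$x\in\mathit{In}$, and $\Gamma(e)=0$ if $x\notin\mathit{Out}$. So $\Gamma$ can
fail to be proportional only on the border
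$\mathit{Out}\setminus\mathit{In}$. The number of points in the border is
\[
(L+2D)^k-(L-2D)^k\le 2^{k+1}Dk\,L^{k-1}.
\]

\smallskip\noindent\emph{Step 4: repairing the border.}
For each edge $e=(c,t)$ with $t\in U$, choose a translate $Z_e$ of $Z_0$ that
contains $e$. Run the uniform walk of $Z_e$ from $t(c)$ until it is at $c$, and
let $\varphi_e(e')$ be the expected number of times it uses $e'$. Then
$\varphi_e$ is proportional. If $\chi_e$ denotes the indicator of $e$, then
$\chi_e+\varphi_e$ is conservative. The total mass of $\varphi_e$ is at most
$\lambda=\nu p^{-\nu}$, where $\nu$ is the number of configurations of $Z_0$
and $p$ is the least edge probability of its uniform walk. Define
\[
\Gamma'=\Gamma+\sum_{e}\bigl(f(t)-\Gamma(e)\bigr)(\chi_e+\varphi_e),
\]
where $e=(\tuple{q,x},t)$ ranges over the edges with $q$ random, $t\in U$ and
$x$ in the border.

The map $\Gamma'$ is nonnegative and conservative. It is also proportional: the
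terms $\chi_e$ raise each random border edge to $f(t)$, and each $\varphi_e$ is
proportional. On every counter of $I$, its effect is at least
\[
L^k-2^{k+1}Dk\,L^{k-1}\cdot\ell\,(\lambda+1)W .
\]
This is positive for $L=2^{k+1}Dk\ell(\lambda+1)W+1$, which is elementary
in $|S|$.

The support of $\Gamma'$ lies in the union of the $Z_e$ over all edges
$e=(\tuple{q,x},t)$ with $t\in U$ and $x\in\mathit{Out}$. Two end components
that share a configuration have an end component as their union. So each
connected component of this union is an end component with transition set $U$,
and $\Gamma'$ restricts to a circulation on it. Translate these components
separately so that they all share one configuration, and let $Z'$ be their
union. The translated circulations add up to a circulation on $Z'$ with the
same effect as $\Gamma'$. Since $T(Z')=U$, the priorities of $Z'$ are those of
$Z$. Thus $Z'$ is good. After a final translation,
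$\|Z'\|\le2(L+2D+4B)$. \qed
\end{proof}

\section{Proofs of Section~\ref{sec:upper}}

\subsection{Proof of Lemma~\ref{lem:wsound}}

\begin{proof}
Let $Z$ lie in $C_I$. Call $c\in C$ \emph{high} if all its counters are at
least $b$. If $c$ is high and $t\in T(Y)$ leaves its control state, then some
translate of $Y$ by a nonnegative vector contains the edge $(c,t)$. With the
uniform walk of this translate, Player~1 can almost surely return from $t(c)$
to $c$. We call this \emph{undoing} the edge.

Fix a configuration of $Z$ with control state $q$. By Lemma~\ref{lem:drift}
there is $N$ such that, under $\sigma_Z$ from this configuration, with
probability at least $1/2$ no partial sum ever has an entry below $-N$.

From $\tuple{q,2b\one}$, Player~1 first simulates the uniform walk in a
translate of $Y$ through this configuration, but she only pretends to take the
losses of counters in $I$. Her real configuration is always at least the
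simulated one. Almost surely, the simulation returns to its start at a time
when each counter of $I$ has been lost at least $N$ times. The real
configuration is then some $c^*\geq\tuple{q,2b\one+N\one_I}$.

From $c^*$ she makes an \emph{attempt}: she plays the transitions chosen by
$\sigma_Z$, unless the next one would take a counter of $I$ below $b$. Such a
transition is her own, so she can abort before taking it. The other counters
stay at least $2b-\|Z\|\ge b$. Hence all configurations of the attempt are
high, and all its transitions are in $T(Z)\subseteq T(Y)$. If she aborts, she
undoes the edges of the attempt in reverse order. Almost surely this leads back
to $c^*$, where she starts a new attempt.

Each attempt is aborted with probability at most $1/2$. So almost surely some
attempt lasts forever, and by Lemma~\ref{lem:drift} the play is then almost
surely winning. \qed
\end{proof}

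\subsection{Proof of Lemma~\ref{lem:wcomplete}}

\begin{proof}
For $c'\in A$, let $R(c')$ be the set of configurations reachable from $c'$ by
paths inside $A$. By Dickson's Lemma we can choose $c'\in R(c)$ such that
$\down R(c')$ is minimal under inclusion. Put $R=R(c')$ and $X=\up R$. Both
sets are P-closed. Every $c''\in R$ has $R(c'')\subseteq R$, and so
$\down R(c'')=\down R$ by minimality. Translating paths, we get:
\begin{quote}
$(*)$ For every $r\in R$, each element of $X$ has a path inside $X$ to a
configuration $\ge r$.
\end{quote}

An almost-surely winning strategy from $c'$ stays in $R$. By
Lemma~\ref{lem:limit}, some play $\rho$ inside $R$ gives rise to a good end
component $Z$ in $C_I$, where $I$ is the set of counters unbounded along
$\rho$. The control states of $Z$ occur in $R\subseteq R(c)$. It remains to
find $Y$ such that $(Y,Z)$ is a witness.

Let $i\in I$. Only Player~1 changes counters, so counter $i$ is unbounded on
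her configurations in $\rho$. Choose such a configuration $r_i$ in which
counter $i$ is larger than in every minimal element of $X$. Then
$r_i-e_i\in X$. Let $U$ consist of $T(Z)$ and, for each $i\in I$, the loss of
counter $i$ at the control state of $r_i$. Every $t\in U$ labels an edge from
$R$ to $X$. By $(*)$, each element of $X$ has a path inside $X$ that ends
with $t$.

Fix such a path for each minimal element of $X$ and each $t\in U$. Let $N$
bound the counters on these finitely many paths, and let
$X_N=X\cap(Q\times[0..N]^d)$. This set is finite, nonempty and P-closed. We
claim that each of its elements has, for each $t\in U$, a path inside $X_N$
that uses $t$. Follow a path inside $X$ ending with $t$, until it ends or first
meets a configuration of Player~1. Up to that point the counters do not change.
In the second case, use losses to descend to a minimal element of $X$, and
continue with the fixed path. This proves the claim.

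A bottom strongly connected component of the graph of edges within $X_N$ is
therefore an end component $Y$ in $C$ with $U\subseteq T(Y)$. \qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:free}}

\begin{proof}
Make $S$ lossy, and let $b$ be the bound of Lemma~\ref{lem:small}. That lemma
preserves transition sets, so every witnessed state has a witness with
$\|Y\|,\|Z\|\le b$. We compute the witnessed states by enumerating all such
pairs and testing goodness by linear programming. This takes elementary time.

Replace the transitions leaving each witnessed state by a marked loop with
effect $\zero$. Let $H$ relate each random state that is not witnessed to its
successors. Let $X^*$ be the largest invariant, and let $B'$ be the bound of
Lemma~\ref{lem:inv}. By Lemma~\ref{lem:wcomplete}, $A$ is an invariant. Hence
$q\in Q_A$ implies $\tuple{q,B'\one}\in X^*$.

Conversely, from $X^*$ Player~1 can almost surely reach a witnessed state. The
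argument is the one used in~\cite{ACMSS} for almost-sure reachability. The set
$X^*$ is upward closed and has finitely many minimal elements. So there is
$\ell$ such that each of its elements has a path of length at most $\ell$,
inside $X^*$, to a witnessed state. An attempt to follow this path succeeds
with a probability bounded away from $0$. If it fails, the play is still in
$X^*$ and she tries again.

If $\tuple{q,B'\one}\in X^*$, she can play in this way from
$\tuple{q,(B'+2b)\one}$. She then arrives with all counters at least $2b$, and
wins almost surely by Lemma~\ref{lem:wsound}. Thus
$Q_A=\set{q\mid\tuple{q,B'\one}\in X^*}$, which Lemma~\ref{lem:inv} computes in
elementary time, and we can take $B=B'+2b+1$. \qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:rackoff}}

\begin{proof}
For $K\subseteq[1..d]$, let $A_K\subseteq Q\times\nat^K$ be the projection of
$A$ to the counters in $K$. It is upward closed. For $x\in\nat^K$, let
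$[q,x]_B\in C$ have control state $q$, the value $\min(x(i),B)$ for $i\in K$,
and the value $B$ for $i\notin K$. For $k=0,\dots,d$ we compute a number
$B_k\ge1$ such that, whenever $|K|=k$,
\begin{equation}\label{eq:rackoff}
\tuple{q,x}\in A_K\quad\text{implies}\quad[q,x]_{B_k}\in A .
\end{equation}
Membership in $A_K$ then depends only on the counters truncated at $B_k$. We
also compute the finite table that describes it. For $k=0$ this is
Lemma~\ref{lem:free}.

Let $|K|=k\ge1$ and $\beta=B_{k-1}$. Call $\tuple{q,x}\in Q\times\nat^K$
\emph{large} if $x(i)\ge\beta$ for some $i\in K$, and \emph{small} otherwise.
For a large pair, let $x'$ be $x$ without such a coordinate $i$. Then
$[q,x']_\beta=[q,x]_\beta$, and so
\[
\tuple{q,x}\in A_K\ \Rightarrow\ \tuple{q,x'}\in A_{K\setminus\set{i}}\
\Rightarrow\ [q,x]_\beta\in A\ \Rightarrow\ \tuple{q,x}\in A_K .
\]
Hence the previous tables decide membership for large pairs, and
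\eqref{eq:rackoff} holds for them with any $B_k\ge\beta$.

For the small pairs we build a 1-VASS-MDP $S_K$ whose counters are those
outside $K$. Its control states are the small pairs and a winning sink. Owners,
priorities, weights and transitions between small pairs are inherited from $S$.
A transition from a small pair to a large pair belongs to Player~1. We redirect
it to the sink, keeping its effect outside $K$, if the large pair is in $A_K$,
and we delete it otherwise. Apply Lemma~\ref{lem:free} to $S_K$ to obtain a set
$Q'$ and a number $B$.

If a small pair is in $A_K$, then it is in $Q'$. Indeed, an almost-surely
winning strategy of $S$ stays in $A$, so it uses no deleted transition and can
be copied in $S_K$. Conversely, let $\tuple{q,x}\in Q'$. From $[q,x]_{B+\beta}$,
Player~1 copies a strategy that wins $S_K$ almost surely with counters $B\one$.
If this strategy enters the sink, then the play in $S$ is at a large pair of
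$A_K$ and all counters outside $K$ are at least $\beta$. This configuration is
in $A$, and she continues with a strategy for it. Thus $[q,x]_{B+\beta}\in A$.

The small pairs of $A_K$ are therefore exactly those in $Q'$. Moreover,
\eqref{eq:rackoff} holds if $B_k$ is the maximum of $B+\beta$ over all $K$ of
size $k$. The size of $S_K$ is polynomial in $|S|\cdot\beta^{d}$. So each of
the $d+1$ levels adds a constant number of exponentials to the bound and to the
running time. For $K=[1..d]$ we have $A_K=A$, and its minimal elements can be
read off the table. \qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:target}}

\begin{proof}
Let $A(S^I)$ be the almost-sure winning set of $S^I$. Let $F$ consist of all
$c^I$, where $I\subseteq[1..d]$ and $c$ is a minimal element of $A(S^I)$ with
control state in $Q$. Lemma~\ref{lem:rackoff} computes $F$ within the stated
time.

Take such an element $c$, a strategy that wins $S^I$ almost surely from it, and
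$\eps>0$. Winning plays contain finitely many refills. So for some $N$, with
probability at least $1-\eps$, the play is winning and contains at most $N$
refills. From $c+N\one_I$, Player~1 can simulate this strategy in $S$ and skip
the first $N$ refills. Hence $\val(c^I)\ge\val(c+N\one_I)\ge1-\eps$. So all
elements of $F$ have value $1$.

Now let $g$ be a configuration of a good end component $Z$ in $C_I$. In $S^I$,
starting from $g[0]$, Player~1 follows $\sigma_Z$ and refills only when the
chosen transition is disabled. By Lemma~\ref{lem:drift}, almost surely she
refills finitely often and wins. So $g[0]\ge c$ for a minimal element $c$ of
$A(S^I)$, and $g\ge c^I\in F$. \qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:char}}

Say that a sequence $c_j$ in $C_\omega$ converges to $c$ if its control state
is eventually that of $c$ and each counter converges in
$\nat\cup\set{\omega}$. Every sequence has a convergent subsequence. If
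$c_j\to c$, then for every $N$ we have $c[N]\le c_j\le c$ for all large $j$.
Since $\val$ is monotone on $C_\omega$, it follows that
$\val(c_j)\to\val(c)$.

On $C$ the value satisfies the usual optimality equations. It is $0$ at a
configuration without successors. Otherwise it is the maximum of the values of
the successors at a configuration of Player~1, and their weighted average at a
random configuration. By continuity these equations also hold on $C_\omega$,
because $c$ and $c[N]$ enable the same transitions for large $N$.

We prove the two directions of Lemma~\ref{lem:char} separately.

\begin{lemma}
If $X$ is $F$-consistent, then $\val>0$ on $X$. If $X$ is also P-closed, then
$\val=1$ on $X$.
\end{lemma}

\begin{proof}
By (C1), every element of $\up X$ is a translate of an element of $X$. So
$\up X$ is $F$-consistent, and it is P-closed if $X$ is. We may thus assume
that $X$ is upward closed and nonempty. Then $\val$ attains its minimum
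$\alpha$ on $X$, at one of the finitely many minimal elements.

Suppose that $\alpha=0$, or that $X$ is P-closed and $\alpha<1$. In both cases
the optimality equations show that if $c\in X$ has value $\alpha$, then so has
every successor of $c$ in $X$. Choose $c\in X\cap C_I$ of value $\alpha$ with
$I$ maximal. All configurations on paths from $c$ inside $X$ have value
$\alpha$, so none of them is in $\up F$.

We construct configurations $c_j=m_j+v_j$, reachable from $c$ inside $X$, where
$m_j\in X\cap C_I$ and $v_j$ is a sum of $j$ unit vectors $e_i$ with
$i\notin I$. Start with $m_0=c$ and $v_0=\zero$. Apply (C2) to $m_j$ to get a
path to some $m'$. Its translate by $v_j$ is a path inside $X$ from $c_j$ to
$c_{j+1}=m'+v_j$. Since $c_{j+1}\notin\up F$, also $m'\notin\up F$. So
$m'-e_i\in X$ for some $i\notin I$, and we put $m_{j+1}=m'-e_i$ and
$v_{j+1}=v_j+e_i$.

The finite counters of $c_j$ add up to at least $j$. Hence a subsequence
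converges to some $c^*\in C_J$ with $J\supsetneq I$. We have $c^*\in X$ by
upward closure, and $\val(c^*)=\alpha$ by continuity. This contradicts the
maximality of $I$. \qed
\end{proof}

\begin{lemma}
The sets $\set{c\mid\val(c)>0}$ and $\set{c\mid\val(c)=1}$ are $F$-consistent,
and the second is P-closed.
\end{lemma}

\begin{proof}
P-closedness follows from the optimality equations. Let $X$ be either of the
two sets. It is upward closed, which gives (C1). Suppose that (C2) fails at
$c\in X\cap C_I$, and let $R$ be the set of configurations reachable from $c$
inside $X$. Then $R$ is disjoint from $\up F$, and every element of $R$ is
minimal in $X\cap C_I$. In particular $R$ is finite.

Let $\theta$ be the largest value of a successor of $R$ that is not in $R$, or
$0$ if there is none. These finitely many successors lie outside $X$, so
$\theta<\val(c)$. Choose $N$ and a strategy that wins from $c[N]$ with
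probability greater than $\theta$. The projection of a play to $C_I$ is a path
from $c$. When the projection first leaves $R$, the actual configuration has
value at most $\theta$, by monotonicity. So the plays that win and whose
projection leaves $R$ have probability at most $\theta$.

Hence, with positive probability, the play wins and its projection stays in
$R$. By Lemma~\ref{lem:limit}, one such play visits a configuration $c'$ for
which $c'^J$ belongs to a good end component, where $J$ is the set of unbounded
counters of the play. Since $R$ is finite, $J\subseteq I$. Therefore
$c'^I\ge c'^J\in\up F$ and $c'^I\in R$, a contradiction. \qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:decide}}

\begin{proof}
Build a VASS of dimension $d$ with a state $(q,I)$ for each $q\in Q$ and
$I\subseteq[1..d]$, and a sink that has a marked loop with effect $\zero$. The
transitions leaving $(q,I)$ have effect $0$ on $I$. They are as follows.
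\begin{itemize}
\item For each $\tuple{q,z,q'}\in T$, a transition to $(q',I)$ with effect $z$
outside $I$.
\item For each $i\notin I$, a marked loop with effect $-e_i$.
\item For each $\tuple{q,y}\in F$ that is finite outside $I$, a marked
transition to the sink with effect $-y$ outside $I$.
\end{itemize}
Let $H$ relate $(q,I)$ to $(q,I\cup\set{i})$ for each $i\notin I$. For the
limit-sure problem, $H$ also relates $(q,I)$ to $(q',I)$ whenever $q$ is random
and has a transition to $q'$. Map $\tuple{(q,I),x}$ to $\tuple{q,x}^I$.

The image of an invariant, without its sink configurations, is $F$-consistent.
Closure under $H$ gives (C1), and a path up to its first marked transition
gives (C2). In the limit-sure case, closure under $H$ also makes the image
P-closed. Conversely, take an $F$-consistent set, P-closed in the limit-sure
case. Its preimage together with all sink configurations is an invariant,
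because the path in (C2) lifts to the new VASS and can be extended by a marked
transition.

By Lemma~\ref{lem:char}, the answer for $c_0=\tuple{q,x}$ is thus positive iff
$\tuple{(q,\emptyset),x}$ is in the largest invariant. The number of states,
transitions and pairs in $H$ is at most $2^d$ times a polynomial in $|S|+|F|$.
Lemma~\ref{lem:inv} gives the time bound, with the factor $2^d$ absorbed into
the exponent. \qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:reachhard}}

\begin{proof}
We reduce from the games of Theorem~\ref{thm:games}(c), in which all edges are
accepting. The vertices of Player~2 become random states with uniform weights,
and the credit gives the initial counter values. An edge from $v$ to $v'$ with
vector $z$ is replaced by three steps. The first leads from $v$ to a new state
of Player~1 and has effect $\zero$. The second leads from there to a new random
state and has effect $z$. The third leads to $v'$ or to $q_F$, each with
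probability $1/2$.

If Player~1 wins the game, then her strategy never blocks, and it reaches $q_F$
almost surely. Otherwise, by determinacy of safety games and K\"onig's Lemma,
there is $k$ such that Player~2 can force a negative counter within $k$ moves.
Every strategy then blocks before reaching $q_F$ with probability at least
$(2D)^{-k}$, where $D$ is the largest out-degree. So the value is less
than $1$. \qed
\end{proof}

\section{Proofs of Section~\ref{sec:lower}}

\subsection{Proof of Lemma~\ref{lem:pay}}

\begin{proof}
The claims are clear for $\Pay_0^s$ and $\Pay_1^s$. Consider $\Pay_{k+1}^s$
with $k\ge1$. By induction, the procedures that it calls do not touch $a_k$ or
$b_k$. So each of its two loops has at most $N_k$ iterations, and the claims
about termination and counters follow.

Let $J\le N_k$ be the number of iterations in line~2, and let $E$ be the event
that the flag is true in line~4. Apply the induction hypothesis to each call,
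conditionally on the history before that call. Using $\eps_{k-1}=N_k\eps_k$, we
see that the expected change of $z$ is at most
\begin{equation}\label{eq:pay}
\eps_k\,\mathbb{E}[J]-\eps_{k-1}+s\eps_k\,\mathbb{P}(E)
=\eps_k\,\mathbb{E}\bigl[J-N_k+s\chi_E\bigr],
\end{equation}
where $\chi_E$ is the indicator of $E$.

We may assume that $N_k$ independent fair coins are tossed in advance and kept
hidden, and that the $i$-th iteration of line~2 reveals the $i$-th coin. Let
$E'$ be the event that all $N_k$ coins show heads. If $J=N_k$, then
$\chi_E=\chi_{E'}$. If $J<N_k$, then $J-N_k\le-1$ and
$s(\chi_E-\chi_{E'})\le1$. In both cases
\[
J-N_k+s\chi_E\le s\chi_{E'} .
\]
So \eqref{eq:pay} is at most $s\eps_k2^{-N_k}=s\eps_{k+1}$. If $a_j+b_j=N_j$
for all $j$ and Player~1 is greedy, then $J=N_k$ and all the inequalities are
equalities. \qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sim}}

\begin{proof}
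The initial phase is finite and involves no randomness. By induction on $k$,
its $k$-th outer loop starts with $g_k\le N_k$. Each iteration at most doubles
$g_{k+1}+h_{k+1}$, so this loop ends with $a_k\le N_k$ and
$g_{k+1}\le N_{k+1}$. At the end of the phase we therefore have
\[
a_k+b_k\le N_k\quad(1\le k<n),\qquad u+\bar u+\hat u\le N_n\quad
\text{for each machine counter }u ,
\]
and greedy play achieves equality everywhere. The rounds preserve these sums.
In one round the clock is incremented at most $N_n$ times, so the length of a
round is bounded. Hence every infinite play completes infinitely many rounds
and visits $q_F$ infinitely often.

The first loop of $\Zero(u)$ has at most $N_n-u$ iterations. By
Lemma~\ref{lem:pay}, the expected change of $z$ during $\Zero(u)$ is thus at
most
\begin{equation}\label{eq:zero}
(N_n-u)\,\eps_n-\eps_{n-1}=-u\,\eps_n .
\end{equation}

Suppose that the machine accepts. Player~1 plays all loops greedily and follows
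the same accepting run in every round. Each call of $\Zero(u)$ then starts with
$u=\hat u=0$ and $\bar u=N_n$, and its expected change of $z$ is exactly $0$.
The changes of $z$ over the rounds are independent, identically distributed and
bounded, with mean $\eps_n/2>0$. By the strong law of large numbers, and since
rounds have bounded length, almost every play is solvent.

Suppose now that the machine does not accept, and fix any strategy. Say that a
call of $\Zero(u)$ is \emph{false} if it starts with $u>0$. A completed round
without a false call would simulate an accepting run. So every completed round
contains a false call.

Cut the play after the initial phase into \emph{blocks}. A block is one of the
loops $\Loop{u\to\bar u}$ in step~1 of a round, a call of $\Zero$, a simulated
increment or decrement, or step~3 of a round. Blocks have bounded length. Since
the strategy is deterministic, the history before a block determines its kind
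and whether it is a false call. After $j$ blocks, let $z_j$ be the value of
$z$, let $f_j$ be the number of false calls, and let $r_j\le f_j$ be the number
of completed rounds. If the play is finite, we keep these numbers constant
after its last complete block. Define
\[
\Psi_j=z_j+\eps_nf_j-\tfrac12\eps_nr_j\ \ge\ z_j+\tfrac12\eps_nr_j .
\]
By \eqref{eq:zero}, a call of $\Zero$ does not increase $\Psi$ in conditional
expectation, whether or not it is false. By Lemma~\ref{lem:pay}, neither does
step~3. The other blocks leave $\Psi$ unchanged. So $(\Psi_j)$ is a
supermartingale.

Fix $\kappa\in\nat$, and stop this process at the first $j$ with
$z_j<-\kappa$. A block changes $z$ by a bounded amount, so the stopped process
is bounded from below and almost surely converges to a finite limit. On an
infinite play in which $z$ never falls below $-\kappa$, however, the process is
never stopped and $\Psi_j\ge-\kappa+\frac12\eps_nr_j\to\infty$. These plays
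therefore have probability $0$. Their union over all $\kappa$ is the set of
solvent plays. \qed
\end{proof}

\end{document}
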